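\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\U{{\mathbb U}}
\def\Q{{\cal Q}}
\def\eop{\hfill\mbox{$\Box$}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The distribution of the minimum Kolmogorov distance\\ to a two-parameter family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distribution of Kolmogorov's statistic for a simple hypothesis is given, at every sample size, by a determinant found in \cite{steck}. For the hypothesis of normality, Kac, Kiefer and Wolfowitz \cite{kkw} considered in 1955 the Kolmogorov distance from the empirical distribution function to the nearest normal distribution function. Critical values for this statistic have been obtained from a conservative bound or by simulation.

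We determine its distribution exactly, at every sample size, under the null hypothesis and under any alternative with a density. The answer is a double integral of a finite sum of products of three determinants. The result holds for all location-scale families with a continuous, strictly increasing quantile function, for other two-parameter families such as the gamma family, and for general bands in place of Kolmogorov's.

For the uniform family with two unknown endpoints we also obtain the limit distribution as an explicit series.
\end{abstract}

\section{Introduction}
\label{intro}
In \cite{steck} the probability that the order statistics of a uniform sample stay between two given boundaries was expressed as a determinant. We will use the result in the following form.

\begin{theorem}
\label{th:steck}
{\rm [Steck (1971)]} Let $\alpha_1\le\dots\le\alpha_m$ and $\beta_1\le\dots\le\beta_m$ be numbers in $[0,1]$ with $\alpha_k\le\beta_k$. Then the set $\{v_1<\dots<v_m:\alpha_k\le v_k\le\beta_k\mbox{ for all }k\}$ has Lebesgue measure
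$$
V\bigl((\alpha_k,\beta_k)_{1\le k\le m}\bigr)=\det\left[\frac{(\beta_p-\alpha_q)_+^{q-p+1}}{(q-p+1)!}\right]_{p,q=1}^m,
$$
where the entries with $q=p-1$ are $1$ and those with $q<p-1$ are $0$.
\end{theorem}

We put $V=1$ if $m=0$. Theorem \ref{th:steck} gives the level and the power of Kolmogorov's test of a simple hypothesis.

Much less is known if the hypothesis contains unknown parameters. Let $\F_n$ be the empirical distribution function of a sample with order statistics $X_1<\dots<X_n$, let $F$ be a given distribution function, and define
\begin{equation}
\label{def_D}
D_n=\inf_{\mu\in\R,\,\sigma>0}\ \sup_{x\in\R}\left|\F_n(x)-F\Bigl(\frac{x-\mu}{\sigma}\Bigr)\right|.
\end{equation}
For normal $F$ this is the minimum distance statistic of \cite{kkw}. The corresponding test has a simple graphical form: one draws Kolmogorov's band on probability paper, and accepts the hypothesis if some straight line passes through the band.

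The null distribution of $D_n$ does not depend on the true parameters. Since $D_n$ is at most the distance to the true distribution function, Kolmogorov's critical values give a valid test, but a very conservative one. In \cite{pollard} the limit of $\sqrt n\,D_n$ was identified, under regularity conditions, as the distance from a Brownian bridge to a linear space of functions. Bootstrap calibration of minimum distance tests was developed in \cite{beran_millar}. For the related statistics in which the parameters are estimated first, the exact distribution is known in the exponential case \cite{durbin}, while the normal case was tabulated by simulation \cite{lilliefors}. We know of no exact expression for the distribution of (\ref{def_D}) at a general sample size, and the purpose of this paper is to give one.

For $1/(2n)<r<1/2$ put
\begin{equation}
\label{ks_band}
a_k=\frac kn-r,\qquad b_k=\frac{k-1}n+r,\qquad k=1,\dots,n.
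\end{equation}
We call $(i,j)$ a \emph{crossing pair} if $b_i<a_j$. This implies $i<j$ and $0<b_i<a_j<1$. A nondecreasing function $K:(0,1)\to[0,1]$ will always be extended by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$. For such a function and a crossing pair, let
\begin{align}
\label{def_Delta}
\Delta_{ij}(K)={}&V\bigl((K(a_k),K(b_k))_{k<i}\bigr)\,
V\bigl((K(a_k\vee b_i),K(b_k\wedge a_j))_{i<k<j}\bigr)\nonumber\\
&\times V\bigl((K(a_k),K(b_k))_{k>j}\bigr).
\end{align}
The following theorem, whose proof concludes section \ref{section:exact}, is the main result.

\begin{theorem}
\label{th:main}
Let $F$ have a density $f$ and be strictly increasing on $\{0<F<1\}$. Suppose that the sample comes from a member of the location-scale family of $F$. Put $u_i=F^{-1}(b_i)$, $l_j=F^{-1}(a_j)$ and $K_{\mu,\sigma}(t)=F(\mu+\sigma F^{-1}(t))$. Then, for $n\ge2$ and $1/(2n)<r<1/2$,
$$
\P\{D_n\le r\}=n!\int_0^\infty\!\!\int_{-\infty}^\infty\sum_{(i,j)}(l_j-u_i)\,f(\mu+\sigma u_i)\,f(\mu+\sigma l_j)\,\Delta_{ij}(K_{\mu,\sigma})\,d\mu\,d\sigma,
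$$
where the sum is over the crossing pairs.
\end{theorem}

Since $1/(2n)\le D_n\le1/2$, this determines the distribution. The idea is to replace the union over all lines through the band by a single line, the steepest one. This line touches the two sides of the band at a crossing pair, and the two contacts cut the sample into three blocks, to each of which Theorem \ref{th:steck} applies.

For the uniform family, the Brownian version of this decomposition can be integrated completely. Let $E_1(z)=\int_z^\infty s^{-1}e^{-s}\,ds$ and $m_k=k(k+1)$.

\begin{theorem}
\label{th:limit}
Let $F$ be the uniform distribution function on $[0,1]$, and let the sample come from a uniform distribution. Then $\P\{\sqrt n\,D_n\le x\}\to\Psi(4x^2)$ for all $x>0$, where
\begin{align*}
\Psi(q)=1&-\sum_{k=1}^\infty\left\{\left(\frac{8(2k^2+1)}3-\frac{2(k^2-1)}{3qk^2}\right)e^{-2qk^2}-4k^2E_1(2qk^2)\right\}\\
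&+\sum_{k=1}^\infty\left\{\left(\frac{(4m_k+1)^2}{3m_k}-\frac{2m_k^2-2m_k-1}{3qm_k^2}\right)e^{-2qm_k}-4m_kE_1(2qm_k)\right\}.
\end{align*}
\end{theorem}

The limit variable is the error of the best uniform approximation of Brownian motion by an affine function. Moment constants for this approximation problem were recently obtained by Chen \cite{chen}, and the change of variables in the slope which we use in Lemma \ref{lemma:slope} appears in that paper. Theorem \ref{th:limit}, which is proved in section \ref{section:uniform}, should be read as a complement to that work.

\section{The probability that a member of the family passes through a band}
\label{section:exact}
The argument does not need linearity in the parameters, so we give it for a larger class of models. Let $J$ be an open interval, and let $\Q$ be a family of continuous, strictly increasing quantile functions $Q:(0,1)\to J$, with the following two properties.
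\begin{enumerate}
\item[(Q1)] For all $0<p<p'<1$ and all $x<x'$ in $J$ there is exactly one $Q\in\Q$ with $Q(p)=x$ and $Q(p')=x'$. For each $t$, the value $Q(t)$ depends continuously on $(p,p',x,x')$.
\item[(Q2)] The difference of two distinct members of $\Q$ has at most one zero, and changes sign there.
\end{enumerate}

\begin{remark}
{\rm
If $F$ is as in Theorem \ref{th:main}, the family $\{\mu+\sigma F^{-1}\}$ has these properties, with $J=\R$. Taking logarithms, we see that the Weibull and lognormal families have them too, with $J=(0,\infty)$.

So does the gamma family $\{\sigma Q_\alpha\}$ with unknown shape $\alpha$. For $p<p'$ the ratio $Q_\alpha(p')/Q_\alpha(p)$ is continuous and strictly decreasing in $\alpha$, see \cite{saunders_moran}, and it runs from $\infty$ to $1$. This gives (Q1). It also shows that the ratio of two members is either constant or strictly monotone, which gives (Q2).
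}
\end{remark}

By a \emph{band} we mean two nondecreasing sequences $(a_k)_{k\le n}$ and $(b_k)_{k\le n}$ such that
$$
a_k<b_k\mbox{ for all }k,\qquad 0<b_1<a_n<1.
$$
The sequences (\ref{ks_band}) form a band. Crossing pairs and $\Delta_{ij}$ are defined for a general band exactly as in the introduction. We say that $Q$ \emph{fits} the points $x_1<\dots<x_n$ of $J$ if
\begin{equation}
\label{fit}
Q(a_k)\le x_k\mbox{ whenever }a_k>0,\qquad x_k\le Q(b_k)\mbox{ whenever }b_k<1.
\end{equation}
For a crossing pair $(i,j)$ and $x<y$ in $J$, let $Q_{ij}^{x,y}$ be the member of $\Q$ which takes the value $x$ at $b_i$ and the value $y$ at $a_j$. When the points $x_k$ are fixed, we abbreviate $Q_{ij}^{x_i,x_j}$ to $Q_{ij}$.

The next lemma is a version of Chebyshev's alternation principle. For nonlinear interpolating families, arguments of this type are classical, see \cite{tornheim}.

\begin{lemma}
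\label{lemma:steepest}
Fix a band and points $x_1<\dots<x_n$ in $J$.
\begin{enumerate}
\item[(i)] If some member of $\Q$ fits, then $Q_{ij}$ fits for some crossing pair $(i,j)$.
\item[(ii)] If $Q_{ij}$ and $Q_{i'j'}$ both fit, then $Q_{ij}=Q_{i'j'}$.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof.} Part (i). By (Q1) we can parametrize $\Q$ by $(y,y')=(Q(b_1),Q(a_n))$. A member which fits satisfies $x_1\le y<y'\le x_n$. For each $c>0$, the fitting members with $y'-y\ge c$ therefore form a compact set of parameters. Hence there is a fitting member $Q$ for which $Q(a_n)-Q(b_1)$ is maximal.

Call a level $a_k$ or $b_k$ in $(0,1)$ \emph{active} if the corresponding inequality in (\ref{fit}) is an equality for $Q$. We have to show that some active $b_i$ is smaller than some active $a_j$. Suppose that this is not so, and let $z$ be the maximum of $b_1$ and the active levels $a_j$. Then $z\in[b_1,a_n]$, every active $a_j$ is at most $z$, and every active $b_i$ is at least $z$.

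For small $\eta>0$, define $\tilde Q\in\Q$ by $\tilde Q(z)=Q(z)$ and
$$
\tilde Q(a_n)=Q(a_n)+\eta\ \mbox{ if }z<a_n,\qquad \tilde Q(b_1)=Q(b_1)-\eta\ \mbox{ if }z=a_n.
$$
By (Q2) we have $\tilde Q<Q$ on $(0,z)$ and $\tilde Q>Q$ on $(z,1)$. So $\tilde Q$ satisfies the inequalities (\ref{fit}) at the active levels. By the continuity in (Q1) it satisfies the other ones if $\eta$ is small. But $\tilde Q(a_n)-\tilde Q(b_1)>Q(a_n)-Q(b_1)$, which contradicts maximality.

Part (ii). Suppose that $d=Q_{ij}-Q_{i'j'}$ does not vanish identically. Since $Q_{i'j'}$ fits,
$$
d(b_i)=x_i-Q_{i'j'}(b_i)\le0,\qquad d(a_j)=x_j-Q_{i'j'}(a_j)\ge0.
$$
As $b_i<a_j$, it follows from (Q2) that $d$ has exactly one zero, and passes from negative to positive values there. Interchanging the two pairs gives the same conclusion for $-d$, which is impossible.\eop

We can now compute the probability of a fit. The distribution of the sample need not belong to the model.

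\begin{theorem}
\label{th:general}
Let $\Q$ satisfy {\rm (Q1)} and {\rm (Q2)}, and let $X_1<\dots<X_n$ be the order statistics of a sample from a distribution function $H$ with density $h$ on $J$. Then, for every band,
$$
\P\{\mbox{some }Q\in\Q\mbox{ fits }X_1,\dots,X_n\}
=n!\sum_{(i,j)}\iint_{x<y}\Delta_{ij}\bigl(H\circ Q_{ij}^{x,y}\bigr)\,h(x)h(y)\,dx\,dy,
$$
where the sum is over the crossing pairs.
\end{theorem}

\noindent
{\bf Proof.} Let $C_{ij}$ be the event that $Q_{ij}=Q_{ij}^{X_i,X_j}$ fits. By part (i) of Lemma \ref{lemma:steepest}, the event in the theorem is the union of the events $C_{ij}$.

These events are almost surely disjoint. Indeed, if $(i',j')\ne(i,j)$, then one of the indices $i',j'$, say $k$, lies outside $\{i,j\}$. On $C_{ij}\cap C_{i'j'}$, part (ii) of the lemma shows that $X_k$ equals $Q_{ij}(a_k)$ or $Q_{ij}(b_k)$. These values are functions of $(X_i,X_j)$, and the order statistics have a joint density, so this has probability zero.

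It remains to compute $\P(C_{ij})$. The joint density of the order statistics is $n!\prod_kh(x_k)$ on $\{x_1<\dots<x_n\}$. Fix $x_i=x$ and $x_j=y$, and write $Q=Q_{ij}^{x,y}$. The inequalities (\ref{fit}) hold automatically for $k=i$ and $k=j$, because $Q$ is increasing. The other variables fall into three blocks.

For $k<i$, (\ref{fit}) implies $x_k\le Q(b_k)\le Q(b_i)=x$. For $k>j$ it implies $x_k\ge Q(a_k)\ge Q(a_j)=y$. So in these two blocks the order relations with $x$ and $y$ add no restriction, apart from a null set. For $i<k<j$, (\ref{fit}) and the relation $x\le x_k\le y$ combine into
$$
Q(a_k\vee b_i)\le x_k\le Q(b_k\wedge a_j).
$$
Here $a_k\vee b_i\le b_k\wedge a_j$, and both levels are nondecreasing in $k$.

The integral over the variables $x_k$, $k\ne i,j$, is thus a product of three integrals. After the substitution $v_k=H(x_k)$, each of them is a volume of the type in Theorem \ref{th:steck}, and their product is $\Delta_{ij}(H\circ Q)$. Integrating over $x<y$ and summing over the crossing pairs gives the result.\eop

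\begin{remark}
{\rm
Let $\Q$ instead be a one-parameter family with exactly one member through each point of $(0,1)\times J$, such as the exponential scale family. Then the members are totally ordered. Some member fits if and only if the largest of the members through the points $(b_i,X_i)$, $b_i<1$, fits. The same computation, now with two blocks, shows that the probability of a fit is
$$
n!\sum_{i:\,b_i<1}\int V\bigl((K(a_k),K(b_k))_{k<i}\bigr)\,V\bigl((K(a_k\vee b_i),K(b_k))_{k>i}\bigr)\,h(x)\,dx,
$$
where $K=H\circ Q$, and $Q$ is the member with $Q(b_i)=x$.
}
\end{remark}

To return to the Kolmogorov distance, let $D_n(\Q)$ be the infimum of $\sup_x|\F_n(x)-G(x)|$ over the distribution functions $G$ with quantile function in $\Q$.

\begin{lemma}
\label{lemma:attained}
For $1/(2n)<r<1/2$ we have $D_n(\Q)\le r$ if and only if some member of $\Q$ fits the sample for the band {\rm (\ref{ks_band})}.
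\end{lemma}

\noindent
{\bf Proof.} For a continuous distribution function $G$, the inequality $\sup|\F_n-G|\le r$ is equivalent to $a_k\le G(X_k)\le b_k$ for all $k$. If $G$ has quantile function $Q\in\Q$, this is (\ref{fit}). So we only have to show that there is a fit if $D_n(\Q)=r$.

Take $r_m<1/2$ with $r_m\downarrow r$, and let $(a_k^m),(b_k^m)$ be the corresponding bands. Each of them admits a fit. By Lemma \ref{lemma:steepest}, after passing to a subsequence, there are a fixed pair $(i,j)$ and fitting members $Q^m$ with
$$
Q^m(b_i^m)=X_i,\qquad Q^m(a_j^m)=X_j,\qquad b_i<b_i^m<a_j^m<a_j.
$$
So $(i,j)$ is a crossing pair for $r$, and $Q^m\to Q_{ij}$ pointwise by (Q1). The convergence is locally uniform, since the functions are increasing and the limit is continuous. Hence the inequalities (\ref{fit}) pass to the limit.\eop

\begin{remark}
\label{remark:power}
{\rm
Theorem \ref{th:general} and Lemma \ref{lemma:attained} give the exact power of the minimum distance test against every alternative with a density. For the gamma family they give the null distribution as a function of the true shape parameter. Since the band in Theorem \ref{th:general} is general, that theorem also applies to weighted Kolmogorov bands and to the bands of \cite{berk_jones}, whenever $0<b_1<a_n<1$.
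}
\end{remark}

\begin{remark}
{\rm
As an illustration, let $F=\Phi$ be the standard normal distribution function, and let $n=3$ and $1/6<r<1/3$. All three pairs are crossing pairs. The events $C_{12}$, $C_{13}$ and $C_{23}$ say that $\omega=(X_2-X_1)/(X_3-X_1)$ lies in one of three adjacent intervals, whose union is $[\omega_0,1-\omega_0]$, where
$$
\omega_0=\frac{\Phi^{-1}(2/3-r)-\Phi^{-1}(r)}{\Phi^{-1}(2/3+r)-\Phi^{-1}(r)}.
$$
Since $\omega$ has density $3\sqrt3/\{2\pi(1-\omega+\omega^2)\}$ on $(0,1)$, we get
$$
\P\{D_3\le r\}=\frac6\pi\arctan\frac{1-2\omega_0}{\sqrt3}.
$$
This increases from $0$ to $1$ as $r$ goes from $1/6$ to $1/3$.
}
\end{remark}

\noindent
{\bf Proof of Theorem \ref{th:main}.} The statistic $D_n$ is invariant under changes of location and scale, so we may assume that the sample comes from $F$. Apply Lemma \ref{lemma:attained} and Theorem \ref{th:general}, with $\Q=\{\mu+\sigma F^{-1}\}$ and $H=F$. In the term belonging to $(i,j)$, substitute
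$$
x=\mu+\sigma u_i,\qquad y=\mu+\sigma l_j.
$$
This maps $\{\sigma>0\}$ bijectively onto $\{x<y\}$, with Jacobian $l_j-u_i>0$. Moreover, $Q_{ij}^{x,y}=\mu+\sigma F^{-1}$, so that $H\circ Q_{ij}^{x,y}=K_{\mu,\sigma}$.\eop

\section{The limit distribution for the uniform family}
\label{section:uniform}
Let $W$ be standard Brownian motion, started at zero, and let $p_t$ be the density of $W(t)$. Define
$$
w_t=\min_{a\in\R}\Bigl\{\max_{s\le t}\bigl(W(s)-as\bigr)-\min_{s\le t}\bigl(W(s)-as\bigr)\Bigr\}.
$$
So $w_t$ is twice the supremum distance on $[0,t]$ from $W$ to the affine functions, and $w_t$ has the same distribution as $\sqrt t\,w_1$.

\begin{lemma}
\label{lemma:convergence}
In the situation of Theorem {\rm\ref{th:limit}}, $2\sqrt n\,D_n$ converges in distribution to $w_1$.
\end{lemma}

\noindent
{\bf Proof.} We may assume that the sample comes from $F$. Let $\U_n=\sqrt n(\F_n-F)$. For $0\le\delta<1/2$, let $d_\delta(x)$ be the supremum distance on $[\delta,1-\delta]$ from a function $x$ to the affine functions.

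The best affine approximation $\ell$ of $\F_n$ on $[0,1]$ is within $2\|\F_n-F\|_\infty$ of $F$ on this interval. So it is increasing with probability tending to one. Truncating $\ell$ at $0$ and $1$ then gives a uniform distribution function, whose distance to $\F_n$ on $\R$ is at most that of $\ell$ on $[0,1]$.

Conversely, in (\ref{def_D}) we only need uniform distribution functions within $2\|\F_n-F\|_\infty$ of $F$. For fixed $\delta>0$, with probability tending to one, all of these take values in $(0,1)$ on $[\delta,1-\delta]$, and hence are affine there. Thus, with probability tending to one,
$$
d_\delta(\U_n)\le\sqrt n\,D_n\le d_0(\U_n).
$$
The functionals $d_\delta$ are Lipschitz continuous for the supremum norm. By Donsker's theorem the two bounds converge in distribution to $d_\delta(B)$ and $d_0(B)$, where $B(s)=W(s)-sW(1)$. As $\delta\downarrow0$ we have $d_\delta(B)\uparrow d_0(B)=w_1/2$, since the best approximations stay bounded and $B$ is continuous.\eop

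Let $M_t$ and $N_t$ be the maximum and the minimum of $W$ on $[0,t]$, and let $\tau_t^+$ and $\tau_t^-$ be the almost surely unique times at which they are attained. These times play the part of the crossing pair. Decompositions of the path at the two extremes are well known, see for example \cite{salminen_vallois}. We derive the weighted version that we need.

\begin{lemma}
\label{lemma:kernel}
The measure
$$
dt\;E\bigl[(\tau_t^--\tau_t^+)_+;\ M_t-N_t\in dr,\ -N_t\in dx,\ M_t-W(t)\in dy\bigr]
$$
has the density $r^{-1}\kappa_{t/r^2}(x/r,y/r)$ on $\{0<x,y<r\}$, where
\begin{align}
\label{kappa}
\kappa_t(x,y)&=\sum_{k\in{\mathbb Z}}2k(k-1)\bigl\{S_{k,t}(x+y)-S_{k,t}(x-y)\bigr\},\\
S_{k,t}(z)&=\left(\frac{(2k-1)(2k-1+z)}{3t}-1\right)p_t(2k-1+z).\nonumber
\end{align}
\end{lemma}

\noindent
{\bf Proof.} Let $\zeta$ be an independent exponential time with parameter $\lambda=\gamma^2/2$, and let $T_z$ be the hitting time of $z$. Take a continuous function $\psi(u,l,z)$ with compact support in $\{l<0<u\}$, and put
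$$
I_\delta(u,l)=E\bigl[(T_l-T_u)_+\,\psi(u,l,W(\zeta));\ u\le M_\zeta<u+\delta,\ l-\delta<N_\zeta\le l\bigr].
$$
We have $T_u\to\tau^+_\zeta$ as $u\uparrow M_\zeta$, and $T_l\to\tau^-_\zeta$ as $l\downarrow N_\zeta$. So Fubini's theorem and dominated convergence, with bound $\zeta\sup|\psi|$, give
$$
\lim_{\delta\downarrow0}\delta^{-2}\iint I_\delta(u,l)\,du\,dl=E\bigl[(\tau_\zeta^--\tau_\zeta^+)_+\,\psi(M_\zeta,N_\zeta,W(\zeta))\bigr].
$$
Put $r=u-l$ and $x=-l$. By the strong Markov property at $T_u$ and $T_l$, and the formulas for the exit of Brownian motion from an interval \cite{borodin_salminen},
$$
I_\delta(u,l)=\frac{\sinh\gamma x}{\sinh\gamma r}\left(-\frac{\partial}{\partial\lambda}\,\frac{\sinh\gamma\delta}{\sinh\gamma(r+\delta)}\right)\lambda\int G_\delta(l,z)\,\psi(u,l,z)\,dz.
$$
Here $G_\delta$ is the $\lambda$-Green function of the interval $(l-\delta,u+\delta)$. For $l<z<u$ it is given by
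$$
G_\delta(l,z)=\frac{2\sinh\gamma\delta\,\sinh\gamma(u+\delta-z)}{\gamma\sinh\gamma(r+2\delta)},
$$
and the other values of $z$ contribute $O(\delta^2)$ to the integral. Divide by $\delta^2$, let $\delta\downarrow0$, and put $y=u-z$. The convergence is uniform on compact sets. We find that the Laplace transform in $t$ of the measure in the lemma has the density
\begin{equation}
\label{transform}
2\sinh\gamma x\,\sinh\gamma y\;\frac{\gamma r\cosh\gamma r-\sinh\gamma r}{\gamma\sinh^4\gamma r}.
\end{equation}

By scaling, it suffices to invert (\ref{transform}) for $r=1$. From the expansion $\sinh^{-3}\gamma=\sum_{\nu=3,5,\dots}(\nu^2-1)e^{-\nu\gamma}$ and its derivative, we see that (\ref{transform}) equals
$$
\frac12\sum_{\nu=3,5,\dots}\ \sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'(\nu^2-1)\Bigl(\frac\nu3-\frac1\gamma\Bigr)e^{-\gamma(\nu+\epsilon x+\epsilon'y)}.
$$
For $z>0$, the functions $e^{-\gamma z}$ and $e^{-\gamma z}/\gamma$ are the Laplace transforms of $(z/t)p_t(z)$ and $p_t(z)$. The series converges absolutely, so it can be inverted term by term. The inverted terms are unchanged if $\nu,\epsilon,\epsilon'$ all change sign. We can therefore fix $\epsilon=1$ and let $\nu=2k-1$ run through all odd integers, which gives (\ref{kappa}).\eop

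\begin{lemma}
\label{lemma:slope}
For all $r>0$ we have, with $q=r^2$,
\begin{equation}
\label{double}
\P\{w_1\le r\}=q\int_0^1\!\!\int_0^1\frac{\kappa_{1/q}(x,y)}{p_{1/q}(x+y-1)}\,dx\,dy.
\end{equation}
\end{lemma}

\noindent
{\bf Proof.} Let $R(a)$ be the range of $s\mapsto W(s)-as$ on $[0,t]$, and let $\tau^+(a)$ and $\tau^-(a)$ be the locations of its maximum and minimum. The function $R$ is convex, has minimum $w_t$, and tends to infinity as $|a|\to\infty$. Its derivative is $\tau^-(a)-\tau^+(a)$ for almost all $a$. Changing variables on its increasing branch, as in \cite{chen}, we get for Borel functions $\phi\ge0$:
$$
\int_{w_t}^\infty\phi(r)\,dr=\int_{-\infty}^\infty\phi(R(a))\bigl(\tau^-(a)-\tau^+(a)\bigr)_+\,da.
$$
Take expectations, and remove the drift by the Cameron--Martin formula. Since
$$
\int_{-\infty}^\infty e^{-aW(t)-a^2t/2}\,da=\frac1{t\,p_t(W(t))},
$$
we obtain
$$
\int_0^\infty\phi(r)\,\P\{w_t<r\}\,dr=E\left[\frac{\phi(M_t-N_t)\,(\tau_t^--\tau_t^+)_+}{t\,p_t(W(t))}\right].
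$$
In the coordinates of Lemma \ref{lemma:kernel} we have $W(t)=r-x-y$. So that lemma shows that, for almost all $(t,r)$, the probability $\P\{w_t<r\}$ equals the right-hand side of (\ref{double}) with $q=r^2/t$.

This probability is a nondecreasing function of $r^2/t$. The right-hand side of (\ref{double}) is continuous in $q$, because the series (\ref{kappa}) converges locally uniformly. Hence the two agree everywhere, and $w_1$ has no atoms.\eop

\noindent
{\bf Proof of Theorem \ref{th:limit}.} By Lemmas \ref{lemma:convergence} and \ref{lemma:slope}, we have to show that the right-hand side of (\ref{double}) equals $\Psi(q)$. Insert (\ref{kappa}). In the terms with $x+y$ substitute $s=x+y-1$, and in the terms with $x-y$ substitute $\xi=k-1+x$ and $\eta=k-y$. This gives $\sum_k2qk(k-1)(A_k-B_k)$, where
\begin{align*}
A_k&=\int_{-1}^1(1-|s|)\left\{\tfrac13q(2k-1)(2k+s)-1\right\}e^{-2qk(k+s)}\,ds,\\
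B_k&=\int_{k-1}^k\int_{k-1}^k\left\{\tfrac13q(2k-1)(\xi+\eta)-1\right\}e^{-2q\xi\eta}\,d\xi\,d\eta.
\end{align*}
Put $\rho_k=e^{-2qk^2}$ and $\theta_k=e^{-2qk(k+1)}$. For $k\ne0$,
$$
\int_{-1}^1(1-|s|)\,e^{-2qk(k+s)}\,ds=\frac{\theta_{k-1}+\theta_k-2\rho_k}{4q^2k^2}.
$$
This identity and its derivative with respect to $q$ give $A_k$. Combining the indices $k$ and $-k$, we get for $k\ge1$:
\begin{align}
\label{A_terms}
&2qk\bigl\{(k-1)A_k+(k+1)A_{-k}\bigr\}\nonumber\\
&\quad=\frac{2k^2+1}{3k}\bigl\{(2k-1)\theta_{k-1}+(2k+1)\theta_k-4k\rho_k\bigr\}
-\frac{k^2-1}{3qk^2}\bigl\{\theta_{k-1}+\theta_k-2\rho_k\bigr\}.
\end{align}
Next, $B_{1-k}=B_k$. For $k\ge2$ we use the symmetry in $\xi$ and $\eta$ and integrate first over $\eta$, to find
\begin{align}
\label{B_terms}
2qk(k-1)B_k={}&\frac{2k-1}3\bigl\{k\rho_{k-1}+(k-1)\rho_k-(2k-1)\theta_{k-1}\bigr\}\nonumber\\
&-k(k-1)\bigl\{E_1(2q(k-1)^2)-2E_1(2qk(k-1))+E_1(2qk^2)\bigr\}.
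\end{align}
We need the sum of (\ref{A_terms}) over $k\ge1$, minus twice the sum of (\ref{B_terms}) over $k\ge2$. The term $\theta_0=1$ occurs with coefficient $1$. For $k\ge1$, the coefficient of $\rho_k$ is
$$
\left\{-\frac{4(2k^2+1)}3+\frac{2(k^2-1)}{3qk^2}\right\}-\frac{4(2k^2+1)}3,
$$
and, since $(2k+1)^2=4m_k+1$, the coefficient of $\theta_k$ is
$$
\left\{\frac{(4m_k+1)(2m_k+1)}{3m_k}-\frac{2m_k^2-2m_k-1}{3qm_k^2}\right\}+\frac{2(4m_k+1)}3.
$$
In both cases the braces contain the contribution of (\ref{A_terms}). Finally, $E_1(2qk^2)$ has coefficient $4k^2$, and $E_1(2qm_k)$ has coefficient $-4m_k$. These are the coefficients of $\Psi$.\eop

\begin{remark}
{\rm
Theorem \ref{th:limit} implies $1-\Psi(4x^2)\sim8e^{-8x^2}$ as $x\to\infty$, while the tail of Kolmogorov's distribution is asymptotic to $2e^{-2x^2}$. The series gives the critical values $0.73$, $0.79$ and $0.91$ for $\sqrt n\,D_n$ at the levels $10\%$, $5\%$ and $1\%$. Kolmogorov's values are $1.22$, $1.36$ and $1.63$. If his $5\%$ value is used for $\sqrt n\,D_n$, the true asymptotic level is about $3\cdot10^{-6}$.
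}
\end{remark}

\begin{remark}
{\rm
The uniform family also occurs in the analysis of learned indexes \cite{ferragina}. There one asks for the largest $L$ such that some line $\ell$ satisfies $|\ell(x_k)-k|\le\varepsilon$ for the first $L$ of the ordered keys $x_k$. The behavior of $L$ as $\varepsilon\to\infty$ is determined in \cite{chen_zhang}.

If the keys form a Poisson process, Theorem \ref{th:general} gives the distribution of $L$ for every $\varepsilon>0$. For $m\le2\varepsilon+1$ a horizontal line shows that $L\ge m$. For $m>2\varepsilon+1$ the line must be increasing, and the first $m$ keys are, up to scale, uniform order statistics. So $\P\{L\ge m\}$ is the probability of a fit for the uniform family, with sample size $m$ and the band $a_k=k/c$, $b_k=(k+2\varepsilon)/c$, for any $c>m+2\varepsilon$.
}
\end{remark}

\section{Concluding remarks}
\label{section:conclusion}
Theorem \ref{th:main} gives the null distribution of the minimum Kolmogorov distance to the normal family, and to the other location-scale families considered there, at every sample size. Theorem \ref{th:general} extends this to alternatives, to other bands and to nonlinear families. The dimension of the integral is the number of parameters, whatever the sample size. The matrices in Theorem \ref{th:steck} are of Hessenberg type, so for given values of $f$ and $K_{\mu,\sigma}$ the integrand in Theorem \ref{th:main} takes $O(n^4)$ arithmetic operations. We have not made a numerical study of the formula. Since the expansion of the determinants has alternating signs, such a study would have to take care of cancellation.

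For the limit distribution our results are less complete. The series in Theorem \ref{th:limit} depends on the fact that, for the uniform family, a change of the parameters adds a linear drift to Brownian motion. For the normal family the drift is curved, and we have no closed form for the distribution of the limit in \cite{pollard}. It would also be of interest to treat families with three or more parameters, where one expects the crossing pair to be replaced by a longer alternating sequence of contacts.

\end{document}
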